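# Reentrance of long-range order in two-dimensional $XY$ models with random phase shifts and symmetry-breaking fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional $XY$ model with random phase shifts of variance $\sigma$ in a uniform $p$-fold field, near the point $T=\sigma=4\pi/p^2$ where its ordered, quasi-ordered and glassy phases meet. Earlier renormalization group and variational treatments placed the low-temperature border of long-range order at $\sigma=4\pi/p^2$, independent of temperature. We find instead that this border is reentrant. The flow equations, which are asymptotically exact near this point, have a separatrix that can be written in closed form. For weak fields the border has the universal slope $d\sigma/dT=1/2$, with a logarithmic correction whose amplitude we calculate. At finite fields the multicritical point has a crossover eigenvalue $\sqrt{3/2}$, which fixes the shape of the reentrant border in the clock-model limit. Consequences for Josephson junctions, crystal surfaces and the decoding of topological codes are discussed.

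## I. INTRODUCTION

The subject of this work is the reduced Hamiltonian

$$
{\cal H}=-K\sum_{{\bf r},\mu}\cos(\nabla_\mu\theta_{\bf r}-A_{{\bf r},\mu})-H_0\sum_{\bf r}\cos p\theta_{\bf r}
\tag{1}
$$

for angles $\theta_{\bf r}$ on a square lattice. The temperature is $T\equiv1/K$, and the quenched phase shifts $A$ are independent centered Gaussian variables of variance $\sigma$. The model applies to planar magnets [1]. With vortices excluded, it also applies to Josephson junctions [2] and to crystal surfaces on rough substrates [3].

Its phase diagram was developed in several steps. José *et al.* [4] showed that without disorder and for $p>4$, a phase with quasi-long-range order (QLRO) separates the phases with long-range order (LRO) and short-range order (SRO). Cardy and Ostlund (CO) [5] found that randomly oriented fields produce a glass below $T=4\pi/p^2$. In the absence of vortices this glass is super-rough [6–8] and is said to have quasi-short-range order (QSRO). Paczuski and Kardar [9] studied model (1) and obtained several reentrant transitions. Their treatment used a vortex fugacity expansion that fails at low temperatures [10].

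Scheidl and Lehnen (SL) [11] removed this defect. In their vortex-free phase diagram LRO, QLRO and QSRO meet at the point

$$
N:\qquad T_N=\sigma_N=4\pi/p^2 .
$$

For $T<T_N$ they concluded that the border of LRO becomes the horizontal line $\sigma=\sigma_N$ as $H_0\to0$. Their numerically integrated border bent toward smaller $\sigma$, which they attributed to the finite field, and they cautioned that their description of this transition was qualitative. The variational calculation of Horovitz and Golub [2] gives the same horizontal line.

More recent work concerns mainly the Nishimori line $T=\sigma$ [12–14], on which closely related models describe optimal inference. A transition of modified Kosterlitz-Thouless type has been analyzed there [15,16]. Garban and Sepúlveda proved that a Gaussian free field can be reconstructed from its fractional part at small variance but not at large variance [17]. The same line governs the optimal decoding of certain topological codes [18,19]. Temkin *et al.* [19] also simulated an integer height model below this line. They found evidence for a glass and for a threshold that decreases on cooling, and they left the critical behavior near the glass open. We know of no controlled calculation of the border between LRO and the glass.

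Here we carry out this calculation near $N$. With $\tau=1-T/T_N$, the border for $H_0\to0$ is

$$
1-\frac{\sigma_c}{\sigma_N}=\frac{\tau}{2}\left[1-\frac{C+o(1)}{\ln(1/\tau)}\right],
\qquad C=\frac{3\,\Gamma(2/3)^2}{\Gamma(1/3)}\approx2.05 ,
\tag{2}
$$

as $\tau\to0^+$. A wedge of finite opening angle that was previously assigned to LRO thus belongs to the glass, however weak the field is. In the opposite limit $H_0=\infty$, provided the transition on the Nishimori line is continuous, we find

$$
\sigma_*-\sigma_c\propto\left[(T_*-T)\ln\frac1{T_*-T}\right]^{\sqrt{3/2}},
\tag{3}
$$

where $T_*=\sigma_*$ locates the multicritical point of that model. In both limits cooling destroys LRO.

Our method is the replica-symmetric renormalization group, controlled by the smallness of the couplings near $N$. The classification of the flows is proved below. The passage from flows to phases is the usual one of renormalization theory and is not a mathematical theorem about the lattice model. It needs one nonperturbative input, which SL also use: the runaway flow on the Nishimori line ends inside the phase with LRO.

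Section II recalls the Coulomb gas and its symmetry at $N$. Section III reduces the flow equations and derives a set of exact identities. These are evaluated in Sec. IV and discussed in Sec. V. The appendices contain the calculation of $C$ and a list of notations.

## II. MODEL TRANSFORMATIONS

### A. Coulomb gas representation

We exclude vortices until Sec. IV C. Only the longitudinal part of $A$ then matters, and $\sigma$ denotes its variance. After replication the field is represented by a gas of charges ${\bf q}=(q^1,\dots,q^n)\in\mathbb Z^n$ with the interaction [11]

$$
{\cal H}_{\rm c}=-\frac1{4\pi}\sum_{{\bf r}\ne{\bf r}'}{\bf q}_{\bf r}\cdot{\bf M}\cdot{\bf q}_{{\bf r}'}\ln|{\bf r}-{\bf r}'|,
\qquad M^{\alpha\beta}=p^2(T\delta^{\alpha\beta}+\sigma).
\tag{4}
$$

The fugacity $y({\bf q})$ is of order $H_0^{\sum_\alpha|q^\alpha|}$ and has the scaling exponent

$$
\lambda({\bf q})=2-{\bf q}\cdot{\bf M}\cdot{\bf q}/4\pi .
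\tag{5}
$$

Following SL, we write $\uparrow$ for the charges with a single entry $\pm1$. We write $\uparrow\downarrow$ for those with one entry $+1$ and one entry $-1$.

Define an additional component $q^0=-\sum_{\alpha\ge1}q^\alpha$. At $N$, Eq. (5) becomes

$$
\lambda({\bf q})=2-\sum_{\alpha=0}^n(q^\alpha)^2 .
\tag{6}
$$

The sum is even, and it equals 2 precisely for the classes $\uparrow$ and $\uparrow\downarrow$. These two classes are marginal, and every other class has $\lambda\le-2$. Near $N$, keeping only these two classes is therefore a systematic approximation.

### B. Nishimori symmetry

For $T=\sigma$ the interaction (4) is invariant under all permutations of $q^0,\dots,q^n$. This is the enlarged replica symmetry of the Nishimori line [13]. The permutations mix $\uparrow$ and $\uparrow\downarrow$, so the *Nishimori plane*

$$
T=\sigma,\qquad y_\uparrow=y_{\uparrow\downarrow}
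\tag{7}
$$

is invariant under renormalization to all orders.

For $H_0=\infty$ and the Villain form of the coupling, the symmetry is present microscopically. The partition sum is then

$$
Z_K(A)=\sum_j\exp\Big[-\frac K2\sum_{{\bf r},\mu}\big(2\pi j_{{\bf r},\mu}/p-A_{{\bf r},\mu}\big)^2\Big].
$$

Here $j$ runs over the integer bond fields whose plaquette sums are multiples of $p$, or zero if vortices are excluded. The sum is periodic under $A\to A+2\pi j/p$. Folding the Gaussian weight of $A$ into one period produces the weight $Z_{1/\sigma}(A)$, which is one additional replica.

Apply the same folding to $c_K=\langle e^{i(\theta_{\bf r}-\theta_{\bf 0})}\rangle$. It gives $\overline{c_K}=\overline{c_{1/\sigma}^*\,c_K}$, and in particular $\overline{c_{1/\sigma}}=\overline{|c_{1/\sigma}|^2}$. The Schwarz inequality then yields Nishimori's bound [12,14]

$$
|\overline{c_K}|^2\le\overline{c_{1/\sigma}} .
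\tag{8}
$$

If LRO is absent at $T=\sigma$, it is thus absent at all temperatures for that $\sigma$.

## III. RENORMALIZATION

### A. Flow equations

To second order in the fugacities, the gas (4) obeys [11,20]

$$
\frac{d{\bf M}}{dl}=-\frac\pi2\,{\bf M}\Big[\sum_{\bf q}{\bf q}{\bf q}^{\sf T}y^2({\bf q})\Big]{\bf M},
\qquad
\frac{dy({\bf q})}{dl}=\lambda({\bf q})y({\bf q})+\pi\!\!\sum_{{\bf q}_1+{\bf q}_2={\bf q}}\!\!y({\bf q}_1)y({\bf q}_2),
$$

where $e^l$ is the length scale. For the two marginal classes the bracket has the elements $2y_\uparrow^2\delta^{\alpha\beta}+2y_{\uparrow\downarrow}^2(n\delta^{\alpha\beta}-1)$. The fusion terms are $2\pi(n-1)y_\uparrow y_{\uparrow\downarrow}$ for $\uparrow$ and $2\pi[y_\uparrow^2+(n-2)y_{\uparrow\downarrow}^2]$ for $\uparrow\downarrow$. For $n\to0$ one obtains the charge sector of the SL equations, with a prime denoting $d/dl$:

$$
\begin{aligned}
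T'&=-\pi p^2T^2y_\uparrow^2,\\
\sigma'&=-\pi p^2(2\sigma Ty_\uparrow^2-T^2y_{\uparrow\downarrow}^2),\\
y_\uparrow'&=[2-p^2(T+\sigma)/4\pi]\,y_\uparrow-2\pi y_\uparrow y_{\uparrow\downarrow},\\
y_{\uparrow\downarrow}'&=[2-p^2T/2\pi]\,y_{\uparrow\downarrow}+2\pi(y_\uparrow^2-2y_{\uparrow\downarrow}^2).
\end{aligned}
\tag{9}
$$

We introduce

$$
a=1-\frac T{T_N},\qquad b=1-\frac\sigma{\sigma_N},\qquad Y=2\pi y_{\uparrow\downarrow},\qquad R=\frac{2\pi y_\uparrow^2}{y_{\uparrow\downarrow}} .
$$

To leading order near $N$, Eqs. (9) become a homogeneous quadratic system,

$$
\begin{aligned}
a'&=RY, & b'&=2RY-Y^2,\\
Y'&=Y(2a-2Y+R), & R'&=R(2b-R).
\end{aligned}
\tag{10}
$$

Both $R$ and $Y$ stay positive. The omitted terms are considered in Sec. IV A.

Our results depend on the numerical coefficients in Eqs. (10), which pass two checks. First, the plane (7), now $a=b$ and $R=Y$, is invariant. Second, for $R=0$ the equations give the known super-rough amplitude $2\tau^2$ [7,8], as in Eq. (15) below.

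### B. Exact identities

The analysis rests on the combinations

$$
\begin{aligned}
U&=R-a, & V&=2b-a-Y, & E&=a-Y,\\
D&=b-a, & P&=Y(R-Y), & m&=2b+R .
\end{aligned}
$$

Direct differentiation with Eqs. (10) gives

$$
U'=R(V-U),\qquad V'=2YU,
\tag{11a}
$$

$$
D'=P,\qquad P'=2RYD+4EP,
\tag{11b}
$$

$$
E'=-2YE,
\tag{11c}
$$

$$
m'=Rm-2(R-Y)^2 .
\tag{11d}
$$

Equations (11a) are linear in $(U,V)$ and have positive off-diagonal coefficients. If $U$ and $V$ have a common sign on one scale, they therefore keep it on all larger scales. If both vanish, they remain zero. The same holds for $(D,P)$.

The surface $D=P=0$ is the Nishimori plane. The surface $U=V=0$ is a second invariant surface, and it is the one that determines the phase boundary in weak fields.

### C. Asymptotic behavior

The variable $a$ increases along every trajectory. Once it is positive we use the ratios $u=U/a$, $v=V/a$ and $e=E/a$, which obey $u>-1$ and $e<1$. A dot denotes $d/dx$, where $dx=a\,dl$. Then

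$$
\begin{aligned}
\dot u&=(1+u)(v-2u+eu), & \dot v&=(1-e)(2u-v-uv),\\
\dot e&=-e(1-e)(3+u), & \dot a/a&=(1+u)(1-e).
\end{aligned}
\tag{12}
$$

The third equation shows that $|e|$ decays exponentially in $x$. Hence

$$
\int|E|\,dl=\int|e|\,dx<\infty .
\tag{13}
$$

For the sum $w=u+v$ one finds

$$
\dot w=e\,[(1+u)v-u]-(2-e)u^2 .
\tag{14}
$$

Two statements follow for trajectories with $a>0$.

**(A) Runaway.** *If $u$ and $v$ remain bounded, then $(u,v,e)\to0$. The couplings diverge at a finite $l_0$ along the Nishimori ray $a\simeq b\simeq Y\simeq R\simeq1/(l_0-l)$.*

A bounded solution of the first three equations (12) exists for all $x$. Equations (13) and (14) imply $\int u^2dx<\infty$. Since $\dot u$ and $\ddot u$ are bounded, both $u$ and $\dot u$ tend to zero. The first equation (12) then gives $v\to0$. Finally $\dot a/a\to1$, so that $l_0-l=\int_x^\infty dx'/a\simeq1/a$.

**(B) Glass.** *If $m<0$ on some scale $l_1$, the solution exists for all $l>l_1$. It has $R\to0$, $a\to a_\infty<\infty$, $Y\to a_\infty$ and $b'\to-a_\infty^2$.*

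By Eq. (11d), $m\le m(l_1)<0$ from then on. Since $R'=R(m-2R)$, the ratio $R$ decays at least exponentially. The total increase of $\ln a$ is $\int R(1-e)\,dl$, which is therefore finite. Thus $a$, $Y$ and $b'$ are bounded. Since $e\to0$, the stated limits follow.

In case (B) the uniform field drops out, with $\ln y_\uparrow^2\simeq-a_\infty^2l^2$. The flow reaches the CO fixed line, where $\sigma'=\sigma_Na_\infty^2$. Integrating the spin-wave result over scales gives

$$
\overline{\langle(\theta_{\bf r}-\theta_{\bf 0})^2\rangle}\simeq\frac1\pi\int^{\ln r}\!\sigma\,dl\simeq\frac{2a_\infty^2}{p^2}\ln^2r .
\tag{15}
$$

This is the phase with QSRO.

## IV. RESULTS

### A. Weak fields

Let $a_0=\tau$ and $b_0$ be the initial values of $a$ and $b$. For a weak uniform field, $Y$ starts at order $H_0^2$, whereas $R$ starts at a positive value independent of $H_0$.

As $H_0\to0$, the parameters $a$ and $b$ stay at their initial values over an arbitrarily long range of $l$. Over this range the last equation (10) drives $R$ to $\max(2b_0,0)$. Before the fugacities become appreciable we therefore have

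$$
U\to\max(2b_0,0)-a_0,\qquad V\to2b_0-a_0 .
\tag{16}
$$

For $a_0>0$, both quantities have the sign of $2b_0-a_0$, and by Eq. (11a) they keep it. This leaves three cases.

**(i) $2b_0<a_0$.** Here $-1<u<0$ and $v<0$, so that $|(1+u)v-u|\le|w|$. Equation (14) implies

$$
d|w|/dx\ge-|e|\,|w| .
\tag{17}
$$

By Eq. (13), $|w|$ is bounded away from zero.

Suppose that $m=a(3+w-e)$ never became negative. Then $w\ge e-3$, so $u$ and $v$ would be bounded. Statement (A) would give $w\to0$, which is a contradiction. Hence $m$ becomes negative, and by (B) *the system is in the glass phase*.

**(ii) $2b_0>a_0$.** Here $U,V>0$, and $m=U+V+2a+Y$ is positive. Equations (10) and (11d) give

$$
(m/Y)'=-2E\,(m/Y)-2(R-Y)^2/Y .
$$

By Eq. (13), $m/Y$ is bounded. So are $m/a=(1-e)m/Y$ and, consequently, the positive quantities $u$ and $v$. By (A), *the flow runs away along the Nishimori ray*.

The same conclusion holds on the high-temperature side, for $a_0\le0<a_0+b_0$. There $U,V>0$ by Eq. (16), and we need only show that $a$ becomes positive.

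While $a\le0$, the integral $\int RY\,dl$ is at most $|a_0|$, so no coupling can diverge. The quantity $\varphi=a+b-Y$ starts positive and obeys $\varphi'=2RY+Y^2-2aY\ge0$. Since $(RY)'=2\varphi RY$, the derivative $a'=RY$ grows at least exponentially, and $a$ passes through zero.

**(iii) $2b_0=a_0$.** The limiting trajectory has $U=V=0$. From $a'=aY$ and Eq. (11c), the product $a^2E$ is conserved. The separatrix is therefore

$$
R=a,\qquad Y=a-\frac{a_0^3}{a^2},\qquad b=\frac{a+Y}2 .
\tag{18}
$$

It too approaches the Nishimori ray.

The line $2b_0=a_0$, that is $\sigma=(T+\sigma_N)/2$, thus divides the flows of Eqs. (10) exactly. Close to it the ray is only marginally unstable, and $a$ grows by a large factor before the flow turns toward the glass. With $\epsilon=1-2b_0/a_0$, we show in Appendix A that

$$
\lim_{\epsilon\to0^+}\epsilon\ln\frac{a_\infty}{a_0}=C=\frac{3\,\Gamma(2/3)^2}{\Gamma(1/3)} .
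\tag{19}
$$

The amplitude in Eq. (15) is enhanced over its random-field value $2\tau^2/p^2$ by a factor of about $e^{2C/\epsilon}$.

We now include the terms omitted from Eqs. (10). The full flow is invariant under $y_\uparrow\to-y_\uparrow$, which corresponds to $p\theta\to p\theta+\pi$, and it is stationary when both fugacities vanish. The omitted terms are therefore at least cubic in $(a,b,Y,R)$, and they add corrections of order $a$ to Eqs. (12).

The eventual growth of $|b|$ in the glass does not invalidate this estimate. By then $R$ is negligible, and at $R=0$ the statistical tilt symmetry prevents $\sigma$ from feeding back into $a$ and $Y$ [5,8]. The growth of $\sigma$ only makes $y_\uparrow$ more irrelevant.

Fix a small $\kappa>0$ and let $\tau\to0$.

* If $\epsilon\ln(1/\tau)>C+\kappa$, Eq. (19) shows that $a$ stays below a positive power of $\tau$. The corrections are then negligible compared with the smallest term that matters in Eq. (14), which is of order $\epsilon^2$. The entire flow into the glass is perturbative.

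* If $\epsilon\ln(1/\tau)<C-\kappa$, which includes $\epsilon\le0$, the flow does not turn before $a$ reaches any small fixed value $a_1$. By Eq. (A3), it arrives there at a distance from the Nishimori ray that vanishes as $\tau\to0$. The corrections leave the plane (7) invariant, so they change the distance from that plane at a relative rate of order $a$. Since $\int a\,dx\approx a_1$, their total effect is a bounded factor.

All trajectories of the second kind thus converge to one and the same runaway trajectory in the Nishimori plane. That trajectory describes the ordered side of the transition on the Nishimori line, and we identify it with LRO. The LRO fixed point of SL, with $y_\uparrow=y_{\uparrow\downarrow}$ and $T=\sigma\to0$, indeed lies in this plane.

The border of LRO is therefore at $\epsilon\simeq C/\ln(1/\tau)$, which is Eq. (2). The identification of the runaway with LRO is needed only for the second kind of trajectory. The existence of the glassy wedge does not depend on it.

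It is instructive to see how the horizontal border arose. SL solved the stationarity conditions for the fugacities at fixed $T$ and $\sigma$, and found an ordered solution for every $b>0$. In our variables this solution is $Y=a+b$, $R=2b$. These values do not vanish as $H_0\to0$. They give $b'=(a+b)(3b-a)$, which is as large as the other terms in the flow and is negative for small $b/a$. The disorder is therefore not a slow variable, even in an infinitesimal field.

### B. Finite fields

At fixed $H_0$, the three phases meet at the point whose trajectory ends at $N$. To find this trajectory we look for solutions of Eqs. (10) of the form $(a,b,Y,R)=(\hat a,\hat b,\hat Y,\hat R)/(l_0-l)$ with $\hat R\hat Y\ne0$.

The equation for $a$ gives $\hat a=\hat R\hat Y$. The equation for $Y$ then factorizes as $(\hat R-1)(1+2\hat Y)=0$. The root $\hat R=1$ leads to $(\hat Y-1)^2=0$, which is the Nishimori ray. The root $\hat Y=-1/2$ leads, after a shift of $l$, to

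$$
a=b=-\frac1{4l},\qquad Y=R=\frac1{2l} .
\tag{20}
$$

This solution flows into $N$ within the Nishimori plane.

Linearizing Eqs. (11d) and (11b) about it, we obtain

$$
m'=\frac m{2l},\qquad D''+\frac3lD'-\frac{D}{2l^2}=0 .
$$

The solutions are $m\propto l^{1/2}$ and $D\propto l^{-1\pm\sqrt{3/2}}$. The fourth mode is a shift of $l$. Relative to the couplings (20), exactly two perturbations grow:

$$
lm\sim g\,l^{3/2},\qquad lD\sim f\,l^{\sqrt{3/2}} .
\tag{21}
$$

Tuning $T$ and $\sigma$ sets the two amplitudes $g$ and $f$ to zero.

The first exponent gives a correlation length $\ln\xi\sim g^{-2/3}$ on the ordered side within the Nishimori plane. It belongs to the symmetric problem of Refs. [15,16], and we do not claim it as new. The second exponent governs departures from that plane. The flow depends on $g>0$ and $f$ through the variable $\zeta=f/g^{\sqrt{2/3}}$.

On the low-temperature side, $f<0$, the growing mode has $D<0$ and $P=D'<0$. These signs persist by Eq. (11b). We now show that *no such solution of Eqs. (10) runs away*.

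Put $Q=Y-R>0$. If $a$ never becomes positive, $Y$ decreases and there is nothing to prove. Otherwise, suppose that $m$ stays positive. Define $\tilde m=2a+Y=m+Q-2D$ and $\Lambda=\ln(\tilde m/m)>0$. Differentiation gives

$$
\Lambda'=\frac{2QE}{\tilde m}+\frac{2Q^2}m\ge-2|E|\Lambda ,
$$

where we used $Q/\tilde m\le1-e^{-\Lambda}\le\Lambda$. By Eq. (13), $\Lambda$ is bounded away from zero.

On the other hand, $R<Y$ and $-Y/2<b<a$ imply that $u$ and $v$ are bounded. Statement (A) then forces $\Lambda\to0$, which is a contradiction. So $m$ reaches zero, where $m'=-2Q^2<0$, and (B) applies.

At fixed $\zeta<0$ the couplings $a$, $Y$ and $R$ therefore remain of order $g^{2/3}$, and LRO is absent as $g\to0$. The border of LRO must lie at $\zeta\to0^-$.

In that limit the flow follows the Nishimori plane and approaches the ray at $a\sim g^{2/3}$. Along the ray, Eq. (11b) has the solutions $D\propto(l_0-l)^{-1}$ and $D\propto(l_0-l)^2$. The first must be present, since $|D|$ increases. It gives $w=(R-Y+2D)/a\simeq-c|\zeta|$ with a constant $c>0$.

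By Eq. (A3), $a$ then grows by a further factor $\exp(9/2c|\zeta|)$. As in Sec. IV A, LRO sets in when this factor carries $a$ to order one. Hence $|\zeta|\propto1/\ln(1/g)$ on the border, or

$$
g\propto\big[\,|f|\ln(1/|f|)\,\big]^{\sqrt{3/2}} .
\tag{22}
$$

For a weak uniform field this regime is confined to a distance of order $H_0$ from $N$, since $H_0$ is the only scale in the homogeneous equations (10). It rounds the corner described by Eq. (2).

For $H_0=\infty$ the axes $g$ and $f$ can be identified. We assume that the transition out of LRO on the Nishimori line, at $T_*=\sigma_*$, is continuous and hence described by Eq. (20). Symmetry gives $f\propto T-\sigma$.

The ordered phase contains the region $|\zeta|\lesssim1/\ln(1/g)$ on both sides of the Nishimori line. Because $\sqrt{3/2}>1$, the edge of this region is tangent to the axis $g=0$ on both sides. By Eq. (8), the region lies below $\sigma=\sigma_*$. The axis must therefore be horizontal, that is, $g\propto\sigma_*-\sigma$. Analytic corrections to $g$ are of second order and are negligible, since $\sqrt{3/2}<2$. Equation (22) then becomes Eq. (3).

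### C. Complete picture

We finally restore the vortices. For $T\le\pi/4$ they are irrelevant as long as the renormalized transverse disorder is below $\pi/8$ [10,11]. The point $N$ satisfies both conditions for $p\ge6$.

Vortices then only renormalize $T$ and $\sigma$ on short scales, and Eq. (2) holds in terms of the renormalized zero-field parameters. The choice between LRO and the glass is made while $|a|$ and $|b|$ are small, so vortices do not influence it.

In the glass the transverse disorder grows at the same rate $\sigma_Na_\infty^2$ as the longitudinal disorder [11]. It reaches $\pi/8$ after a further interval

$$
\Delta l\simeq\frac{p^2/32-1}{a_\infty^2},
$$

beyond which vortices unbind and QSRO gives way to SRO [5]. For $p\ge6$, Eq. (2) is thus the border between LRO and SRO.

Cooling in a weak field at $\sigma$ slightly below $4\pi/p^2$ produces the sequence

$$
\text{SRO}\to\text{QLRO}\to\text{LRO}\to\text{SRO}.
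$$

To leading order, LRO occupies the window

$$
2\sigma-\frac{4\pi}{p^2}<T<\frac{8\pi}{p^2}-\sigma .
\tag{23}
$$

The upper limit is that of SL. The lower limit replaces their value $T=0$. The window has width $3(\sigma_N-\sigma)$ and closes at $N$.

## V. DISCUSSION

We have located the border between LRO and the glass in the region where it can be calculated systematically. For weak fields it has the slope $1/2$ instead of zero, and the super-rough amplitude has an essential singularity as this slope is approached. At finite fields its shape is governed by the eigenvalue $\sqrt{3/2}$.

The mechanism can be read from Eq. (11d). The phase shifts convert part of the uniform field into an effective random field, whose strength is $Y$. Unless $Y$ is matched to $R$, as it is on the Nishimori plane, the negative term in Eq. (11d) acts as additional disorder. Cooling enhances $Y$ until this term wins. This reentrance is unrelated to that of Ref. [9]. It involves no vortices, and it occurs where the charge fugacities are small.

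Three limitations should be kept in mind.

1. The logarithm in Eq. (2) makes the approach to the slope $1/2$ slow, and smaller effective slopes are to be expected at accessible $\tau$.
2. The transition between LRO and the glass is ultimately decided at strong coupling. We have found its location near $N$, but not its order or its critical exponents.
3. The calculation does not reach $T\ll T_N$. The weak-field relation $R\to2b_0$ suggests that a glassy strip lies below $\sigma_N$ at all $T<T_N$, but we have not established this.

For planar Josephson junctions [2], our result means that phase locking can be lost on cooling. For a crystal surface on a logarithmically rough substrate [3], cooling can turn a surface that is locked to the substrate into a super-rough one.

The height model of Ref. [19] has the same replica symmetry as Eq. (4), so we expect Eq. (3) to apply to it. Its loop glass would then be the CO phase. The thresholds reported there, about $0.37$ on the Nishimori line, $0.305$ at a lower temperature and $0.265$ at zero temperature, have the predicted ordering. They do not test the exponent. In the language of decoding, Eq. (3) predicts how the threshold falls when the decoder slightly underestimates the noise.

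## APPENDIX A: PASSAGE ALONG THE SEPARATRIX

Here we derive Eq. (19). For $0<\epsilon<1$, the point $(u,v,e)=(-\epsilon,-\epsilon,1)$ lies on a line of fixed points of Eqs. (12). Its transverse eigenvalues are $-(1-\epsilon)$ and $3-\epsilon$. As $H_0\to0$ the trajectory converges to the unstable manifold of this point, which depends smoothly on $\epsilon$. We follow it through three stages.

*First stage.* To first order in $\epsilon$, the coefficients in Eq. (11a) may be evaluated on the separatrix (18). With $a$ as the independent variable,

$$
U=\frac a2\frac{dV}{da},\qquad\frac{dU}{da}=\frac{V-U}Y .
$$

Set $z=(a/a_0)^3=1/e$ and $\vartheta=z\,d/dz$. Since $a/Y=z/(z-1)$, these equations combine into the hypergeometric equation

$$
\vartheta^2V=z\,(\vartheta+\tfrac23)(\vartheta-\tfrac13)V .
$$

The solution with finite $U$ at $z=1$ is

$$
V=-\epsilon a_0\;{}_2F_1(\tfrac23,-\tfrac13;\tfrac13;1-z).
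\tag{A1}
$$

For large $z$ the hypergeometric function behaves as $Gz^{1/3}$, with $G=\Gamma(1/3)/\Gamma(2/3)^2$. Thus $v\to-G\epsilon$ and $u\to-G\epsilon/2$. We end this stage at a small fixed value $e=e_1$ and set $x=0$ there. At this point

$$
w_1=-\tfrac32G\epsilon\,[1+o(1)],
\tag{A2}
$$

where $\epsilon\to0$ is taken before $e_1\to0$.

*Second stage.* Let $d=v-2u$, and follow the flow until $|w|$ reaches a small fixed value $\delta$. Because $u$ and $v$ are negative, $|d|\le2|w|$. Equations (12) and (14) give

$$
\dot d=-3d+O(w^2+e|w|),\qquad\dot w=-\tfrac29(w-d)^2+O(e|w|).
$$

Moreover $e\le e_1\exp(-x)$. By Eq. (17), earlier values of $|w|$ exceed the current one by at most a factor $\exp(e_1)$.

Integrating the equation for $d$ therefore gives $d/w=O(\delta)+O(\exp(-x))$. Inserting this into the equation for $w$ and integrating, we find

$$
-\frac1{w(x)}=-\frac{1+O(e_1)}{w_1}-\frac29\,[1+O(\delta)]\,x+O(1).
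\tag{A3}
$$

The same relation describes the marginal decay of a small positive $w$.

For $w_1<0$ this stage lasts for

$$
x=\frac9{2|w_1|}\,[1+O(\delta)+O(e_1)]+O(1/\delta).
$$

Throughout it $\dot a/a=1+O(\delta)+O(e_1)$, so $\ln a$ increases by the same amount to this accuracy.

*Third stage.* The states with $u,v\le0$, $w=-\delta$ and $0\le e\le e_1$ form a compact set. By the argument of case (i) in Sec. IV A, each of them reaches $m<0$ after a finite $x$. This is an open condition. Afterward $\ln a$ grows by at most $R/|m|$, by the proof of (B). The growth of $\ln a$ in this stage is therefore bounded independently of $\epsilon$.

The growth of $\ln a$ in the first stage is also bounded independently of $\epsilon$. Taking $\epsilon\to0$ and then $\delta,e_1\to0$, we obtain

$$
\epsilon\ln\frac{a_\infty}{a_0}\to\frac92\cdot\frac2{3G}=\frac3G=C .
$$

## APPENDIX B: DICTIONARY

| Work | Symbol or term | Present work |
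|---|---|---|
| Ref. [11] | $K^{-1}$, $\sigma^L$ | $T$, $\sigma$ |
| Ref. [11] | ${\bf n}$, ${\bf K}_{\rm c}$ | ${\bf q}$, ${\bf M}/4\pi^2$ |
| Ref. [11] | $y_{{\rm c}\uparrow}^2$, $y_{{\rm c}\uparrow\downarrow}$ | $RY/4\pi^2$, $Y/2\pi$ |
| Ref. [2] | $t$, $s$ | $T/2T_N$, $\sigma/2\sigma_N$ |
| Ref. [19] | $\beta$, $\alpha$ | temperature, disorder strength |
| Ref. [19] | short loops, long loops, loop glass | LRO, QLRO, QSRO (proposed) |
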